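\documentclass[leqno]{article}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\declaretheorem[name=Theorem]{thm}
\declaretheorem[name=Proposition]{proposition}
\declaretheorem[name=Lemma]{lemma}
\declaretheorem[name=Definition,style=definition]{definition}
\declaretheorem[name=Remark,style=definition]{remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\dd}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}
\title{Completed symplectic cohomology and tangent lines}
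\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Venkatesh showed that the action-completed symplectic cohomology of an annulus bundle in $\cO(-1)\to\CC P^1$ detects a single sphere bundle, of radius $1/\sqrt{\pi}$. We give a short proof, which deduces this from the uncompleted theory by comparing actions with indices and never determines the Floer differential. We also treat the borderline case of critical inner radius, where the answer depends on a convention.
\end{abstract}
\tableofcontents

\section{Introduction}

This paper gives a short proof of the central computation in Venkatesh's work on Rabinowitz Floer homology and mirror symmetry \cite{ven}. Her invariant $\widehat{SH^*}(W;\Lambda)$ is an action-completed form of the symplectic cohomology of a filled cobordism, which was developed for exact fillings by Cieliebak--Frauenfelder--Oancea \cite{cfo} and Cieliebak--Oancea \cite{co}. For $W=M\setminus V$, it is the cohomology of the cone of a map from the completed symplectic chains of $V$ to the completed symplectic cochains of $M$, over the Novikov field $\Lambda$. Completion makes it sensitive to the size of $W$, as the following result, \cite[Theorem 2]{ven}, shows.

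\begin{restatable}{thm}{mainthm}
\label{thm:main}
In the total space $E$ of $\cO(-1)\to\CC P^1$, with zero section of area one, let $W$ be the region between the sphere bundles of radii $R_1\le R_2$, where $R_1=0$ means that there is no inner boundary. Then
\[
\widehat{SH^*}(W;\Lambda)\cong
\begin{cases}
\Lambda & \text{if } R_1\le \frac{1}{\sqrt{\pi}}\le R_2,\\
0 & \text{otherwise.}
\end{cases}
\]
\end{restatable}

One value of $R_1$ needs comment. The invariant is built from an increasing family of Hamiltonians $H_i$, $i\in\ZZ$, which tend to $-\infty$ in the interior of $W$ as $i\to-\infty$. One must decide whether they do so on the inner boundary too. If they do, we prove Theorem \ref{thm:main} for all radii. If they stay bounded there, we prove it for all $R_1\neq1/\sqrt{\pi}$, and we show that the group is \emph{zero} when $R_1=1/\sqrt{\pi}$. Read literally, the definitions in \cite{ven} make the second choice. So at this one value the statement must either be read with the first choice or be corrected to a strict inequality. The strict inequality is the one in Venkatesh's later formula \cite[Theorem 2]{ven2}.

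The proof starts from one observation. Put $\mu=\pi r^2$, where $r$ is the radius in the fibers. In a fixed degree, the action of an orbit of $h(\mu)$ is, up to a bounded error, the height at $\mu=1$ of the tangent line to $h$ at that orbit. If $h$ is convex, the orbits above a given action therefore have their slopes in an interval, and the other orbits can be deleted by replacing $h$ with tangent lines outside that interval. This bounds the boundary depth uniformly in $h$. With such a bound completion commutes with cohomology, and all cases of Theorem \ref{thm:main} reduce to the equation $g_i-g_{i-1}=f_i$ for sequences in $\Lambda$.

Beyond the foundations of Hamiltonian Floer theory, our only input is Ritter's description of the uncompleted symplectic cohomology of $E$ \cite{ritter}, which does not see the radius and is also an input in \cite{ven}. The proof in \cite{ven} goes on to determine the Floer differential, using Morse--Bott cascades, a restricted class of almost complex structures, and several lemmas that confine Floer cylinders. For $R_1>1/\sqrt{\pi}$ it also uses closed--open maps to the pearl complex of a monotone torus and a count of Maslov index two discs. None of these steps is needed here. The later proof in \cite{ven2} covers toric negative line bundles; it again uses cascades, and passes through a reduced theory. Albers--Kang \cite{ak2} prove the analogous result for the Rabinowitz action functional by constructing a Floer Gysin sequence, and the exact sequence in their Theorem 1.6 is the closest precedent for our Lemma \ref{lem:reduction}. In closed manifolds, Dickstein--Ganor \cite{dg} and Jo--Kang \cite{jk} find similar thresholds by determining the Floer cylinders, from which Jo--Kang also read off a bound on boundary depth.

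Several ideas below are borrowed. The comparison of action with index underlies the special fiber of Entov--Polterovich \cite{ep}, the augmented action of Ginzburg--G\"urel \cite{gg} and the vanishing theorem of Borman--Sheridan--Varolgunes \cite{bsv}; in the present setting it appears in \cite{ak} and \cite{ven}. Trading a bound on action for a bound on slope is familiar from the exact case \cite{viterbo}. Boundary depth is due to Usher \cite{usher}, and bounds of this kind are used to control completions by Groman--Varolgunes \cite{gv}. Our contribution is to obtain the bound without knowing the differential, and to derive the whole theorem from it.

\subsection*{Outline}
Section \ref{sec:complex} fixes conventions, states Ritter's result and defines the invariant. Section \ref{sec:bounds} proves the uniform bounds, and Section \ref{sec:computation} deduces Theorem \ref{thm:main}. Section \ref{sec:other} applies the same argument to $\cO(-k)\to\CC P^m$. The Lagrangian non-vanishing criterion \cite[Theorem 3]{ven} is a separate result, which we neither use nor reprove.

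\section{The completed Floer complex}
\label{sec:complex}

\subsection{Floer theory on the tautological bundle}

Fix a field $\KK$; the computation in \cite{ven} takes $\KK=\ZZ/2\ZZ$. Let $\Lambda$ be the field of series $\sum_j a_jT^{\alpha_j}$ with $a_j\in\KK$ and real $\alpha_j\to\infty$, and let $\val$ denote the smallest exponent that occurs.

We give $E$ its standard symplectic form $\Omega$, for which $\mu=\pi r^2$ generates the rotation of the fibers with period one. The zero section generates $\pi_2(E)$, and both $\Omega$ and $c_1(TE)$ take the value $1$ on it. A Hamiltonian $H:S^1\times E\to\RR$ has \emph{slope} $s$ if it equals $s\mu+\text{const}$ outside a compact set. All our Hamiltonians have a slope, and it is never an integer.

For non-degenerate $H$, the complex $CF^*(H)$ is spanned over $\KK$ by the one-periodic orbits $x$, each with a homotopy class of capping discs $\tilde x$. Action and degree are
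\[
\cA(x)=-\int\tilde x^*\Omega+\int_0^1H(t,x(t))\,dt,\qquad |x|=2-CZ(x),
\]
where the Conley--Zehnder index is normalized so that a minimum of a small Morse function has degree zero. Recapping defines an operator $T$ that raises action by $1$ and degree by $2$. Thus $CF^*(H)$ is a free $\KK[T^{\pm1}]$-module, finite-dimensional in each degree. Put $CF^*(H;\Lambda)=CF^*(H)\otimes_{\KK[T^{\pm1}]}\Lambda$ and $\cA(T^\alpha x)=\alpha+\cA(x)$. The action of a cochain is the least action of its terms, and $\cA(0)=\infty$.

We use four standard properties; see \cite{ritter} for the construction on $E$, and \cite{usher} for the action estimates.
\begin{enumerate}
\item[(F1)] The differential raises degree by one and does not lower action. If the slope of $G$ is at most that of $H$, there is a degree-preserving continuation map $CF^*(G)\to CF^*(H)$. On cohomology these maps are functorial, and they are isomorphisms when no integer lies between the slopes.
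\item[(F2)] If $G\le H$, the continuation map of a monotone homotopy does not lower action. If also $G=H$ near a generator $x$, it sends $x$ to $\pm x$ plus terms of strictly larger action. Indeed, a cylinder that preserves action has zero energy, so it is the constant cylinder, which is regular.
\item[(F3)] If $|G-H|\le\delta$, the continuation maps in the two directions are homotopy inverse, and these maps and homotopies lower action by at most $2\delta$.
\item[(F4)] Reversing orbits identifies the complex of $-H(-t,\cdot)$ with the degreewise dual of $CF^*(H)$. Actions change sign and the differential is transposed.
\end{enumerate}

\subsection{Uncompleted symplectic cohomology}

Write $V_s^*$ for the cohomology of $CF^*(H)$ when $H$ has slope $s$. For $0<s<1$ it is $H^*(E;\KK)[T^{\pm1}]$. We quote two facts from Ritter \cite[Section 1.3 and Corollary 3]{ritter}.
\begin{enumerate}
\item[(R1)] Twisting loops by the rotation of the fibers gives isomorphisms $V^*_{s+1}\cong V^{*+2}_s$ that commute with continuation.
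\item[(R2)] The module $SH^*(E)=\varinjlim_s V_s^*$ has rank one.
\end{enumerate}

\begin{lemma}
\label{lem:ritter}
There are graded splittings $V_s^*=\KK[T^{\pm1}]\,e_s\oplus N_s$, with $|e_s|=0$, such that continuation from slope $s$ to slope $s'\ge s$ sends $e_s$ to $e_{s'}$, sends $N_s$ into $N_{s'}$, and kills $N_s$ if $s'\ge s+1$.
\end{lemma}

\begin{proof}
By (R1), every $V_s^*$ is concentrated in even degrees and $V_s^0\cong\KK^2$. Use $T$ to remove the degree shift in (R1). Then each continuation map in degree zero that crosses exactly one integer is identified with one fixed endomorphism of $\KK^2$. By (R2) the direct limit of its iterates is a line, so it has one non-zero eigenvalue and one zero eigenvalue. The two eigenlines give the splitting, and we scale the $e_s$ to match.
\end{proof}

We drop the subscript from $e_s$, and write $\eps(z)$ for the coefficient of $e$ in the class of a cocycle $z$. Continuation preserves $\eps$. We use the same notation over $\Lambda$.

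\subsection{Symplectic cohomology of an annulus bundle}
\label{sec:def}

Choose smooth functions $h_i:[0,\infty)\to\RR$, $i\in\ZZ$, with $h_i\le h_{i+1}$ and the following properties.
\begin{enumerate}
\item[(i)] $h_i$ is convex for $i\ge0$ and concave for $i<0$. On a fixed interval $[B,\infty)$, $B>1$, it is affine of slope $\tau_i\notin\ZZ$, and $\tau_i\to\pm\infty$ as $i\to\pm\infty$.
\item[(ii)] As $i\to+\infty$, we have $h_i(u)\to+\infty$ exactly when $u>\pi R_2^2$.
\item[(iii)] As $i\to-\infty$, we have $h_i(u)\to-\infty$ exactly when $u\ge\pi R_1^2$.
\end{enumerate}
The second choice discussed in the introduction replaces (iii) by
\begin{enumerate}
\item[(iii$'$)] As $i\to-\infty$, we have $h_i(u)\to-\infty$ exactly when $u>\pi R_1^2$.
\end{enumerate}
For example, functions that follow $\log(1-u/\pi R_1^2)$ for longer and longer before becoming affine satisfy (iii), while those of \cite{ven} satisfy (iii$'$). We treat both conditions at once. If $R_1=0$, the negative indices are omitted.

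Choose non-degenerate Hamiltonians $H_i\le H_{i+1}$ with $|H_i-h_i(\mu)|\le\delta$ for a fixed $\delta$. Call a sequence $(t_i)$ in $\RR\cup\{\infty\}$ \emph{tempered} if it is bounded below and $t_i\to\infty$ as $i\to+\infty$. Set
\[
X=\Big\{(x_i)\in\prod_i CF^*(H_i;\Lambda)\ \Big|\ (\cA(x_i))\text{ is tempered}\Big\}.
\]
The monotone continuation maps from $H_i$ to $H_{i+1}$ together form a chain map $c:X\to X$.

\begin{definition}
\label{def:sh}
$\widehat{SH^*}(W;\Lambda)$ is the cohomology of $\Cone(c-\mathrm{id}:X\to X)$.
\end{definition}

\begin{remark}
This is the complex of \cite{ven}, written in one piece. There it is the cone of a map between two telescopes, a product over $i<0$ and a sum over $i\ge0$, truncated to an action window $(a,b)$; one then lets $b\to\infty$ and $a\to-\infty$. These limits turn the product into the sequences with action bounded below, and the sum into the sequences with action tending to infinity. The map between the telescopes is the component of $c$ from $H_{-1}$ to $H_0$.

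In \cite[Section 2.5]{ven} the Hamiltonians with $i<0$ are flattened away from the inner disc bundle, and only their inner orbits are kept. By the integrated maximum principle \cite[Lemma 7.2]{as}, this is equivalent to extending them affinely. Affine extensions of convex and concave profiles are what the computation in \cite[Section 4]{ven} uses, and the affine form is taken as the definition in \cite[Section 2.4]{ven2}.
\end{remark}

\section{Uniform bounds on action}
\label{sec:bounds}

All the Floer theory in the proof goes into the following statement. The essential point is that $C$ does not depend on $h$ or on its slope.

\begin{proposition}
\label{prop:bounds}
Given $B>1$ and $\delta>0$, there is a constant $C$ with the following property. Let $h:[0,\infty)\to\RR$ be smooth, convex or concave, and affine on $[B,\infty)$. Let $H$ be a non-degenerate Hamiltonian with $|H-h(\mu)|\le\delta$. Then in $CF^*(H;\Lambda)$:
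\begin{enumerate}
\item[(a)] the class $e$ has a representative of action at least $h(1)-C$;
\item[(b)] every cocycle $z$ satisfies $\cA(z)\le\val\eps(z)+h(1)+C$;
\item[(c)] every coboundary $z$ has a primitive of action at least $\cA(z)-C$.
\end{enumerate}
\end{proposition}

\subsection{Action and index}

For a homogeneous cochain $z\in CF^*(H)$, put
\[
\nu(z)=\cA(z)-\tfrac12|z|.
\]
Recapping does not change $\nu$. The differential lowers it by at most $\frac12$, and monotone continuation does not lower it.

\begin{lemma}
\label{lem:tangent}
Let $h$ be smooth, and affine of non-integral slope on $[B,\infty)$. Let $H$ be a sufficiently $C^2$-small non-degenerate perturbation of $h(\mu)$, the perturbation being supported in $\{\mu\le B+1\}$. Then each generator $x$ of $CF^*(H)$ lies near a level $\mu=u$ with $u=0$ or $h'(u)\in\ZZ$, and
\[
\big|\,\nu(x)-\big(h(u)+(1-u)h'(u)\big)\big|<3.
\]
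\end{lemma}

\begin{proof}
The time-$t$ flow of $h(\mu)$ rotates the level $\mu=u$ through the angle $2\pi h'(u)t$. Its one-periodic orbits therefore fill the levels with $u=0$ or $h'(u)\in\ZZ$. Cap such an orbit inside its fiber. The cap has area $uh'(u)$, so the action is $h(u)-uh'(u)$.

Along the fiber, $TE$ is the sum of the tangent space to the fiber and its symplectic complement, and the latter is trivialized by projection to $\CC P^1$. The linearized flow is the identity on the complement. On the fiber it is the rotation above composed with a shear. Hence the mean index is $2h'(u)$.

By compactness, each orbit $x$ of a small perturbation is close to one of these orbits. With the nearby cap, its action and mean index are close to the values just found. In dimension four the Conley--Zehnder index differs from the mean index by at most $2$ \cite{sz}. So, up to an arbitrarily small error, $-\frac12|x|$ lies between $h'(u)-2$ and $h'(u)$. Adding the action gives the estimate, which does not depend on the cap.
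\end{proof}

\subsection{Proof of Proposition \ref{prop:bounds}}

\noindent\textit{Reductions.}
For each $d$, the part of $CF^*(H;\Lambda)$ with the parity of $d$ is $CF^d(H)\otimes_\KK\Lambda$. Its elements are series $\sum_jT^{\alpha_j}z_j$ with $z_j\in CF^d(H)$ and distinct $\alpha_j\to\infty$. Such a series has action $\min_j(\alpha_j+\cA(z_j))$, and $\dd$ and $\eps$ act term by term. It is therefore enough to prove (c) for homogeneous $z\in CF^*(H)$, and (b) for $z\in CF^0(H)$ with $\eps(z)\ne0$.

By (F3), we may change $h$ by a uniformly small amount and take $H$ to be any small non-degenerate perturbation of $h(\mu)$. This changes $C$ by an amount depending only on $\delta$. Let $S$ be the range of $h'$, a compact interval, and let $\Sigma$ consist of the endpoints of $S$ and the points of $S\cap(\frac12+\ZZ)$. After an $L^1$-small change of the monotone function $h'$ on $[0,B]$, we may assume that $h'(0)$ and $h'(1)$ are not integers, and that $h'$ takes each value in $\Sigma$ on an interval of positive length.

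\medskip
\noindent\textit{Parts (a) and (b).}
Let $\ell$ be the tangent line to $h$ at $1$, and let $L$ be a small non-degenerate perturbation of $\ell(\mu)$. By Lemma \ref{lem:tangent}, every generator of $CF^0(L)$ has action within $3$ of $h(1)$.

Suppose $h$ is convex. Then $L-1\le H$, and continuing a representative of $e$ from $L-1$ to $H$ proves (a). All tangent lines lie below $h$, so by Lemma \ref{lem:tangent} every generator of $CF^0(H)$ has action less than $h(1)+3$. This proves (b).

Suppose $h$ is concave. Now every generator of $CF^0(H)$ has action greater than $h(1)-3$, which proves (a). Also $H\le L+1$. If $\eps(z)\neq0$, the image of $z$ in $CF^0(L+1)$ is non-zero, so $\cA(z)<h(1)+4$. This proves (b).

\medskip
\noindent\textit{Part (c) for convex $h$.}
For $s\in S$, let $\varphi(s)$ be the height at $1$ of the tangent line to $h$ of slope $s$:
\[
\varphi(s)=\min_{0\le u\le B}\big(h(u)+s(1-u)\big).
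\]
This formula shows that $\varphi$ is concave and $B$-Lipschitz.

For $p\le q$ in $\Sigma$, let $h_{p,q}$ equal $h$ where $p\le h'\le q$ and continue affinely on either side. It is smooth by our assumption on $h'$, it lies below $h$, and it increases as $[p,q]$ grows. There are finitely many such functions. We can therefore choose one small generic $f$ for which all the Hamiltonians $H_{p,q}=h_{p,q}(\mu)+f$ are non-degenerate and satisfy Lemma \ref{lem:tangent}. We take $H=h(\mu)+f$, which is the case $[p,q]=S$.

Label each generator $x$ of $H_{p,q}$ by the derivative $s(x)$ of $h_{p,q}$ at the level given by Lemma \ref{lem:tangent}. Either $s(x)$ is an integer in $(p,q)$, and then $H_{p,q}=H$ near $x$; or $s(x)=p$, and $x$ lies near the zero section. In both cases
\begin{equation}
\label{eq:label}
|\nu(x)-\varphi(s(x))|<3.
\end{equation}

Let $z\in CF^*(H)$ be a non-zero homogeneous coboundary, and put $t=\nu(z)$. The set
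\[
I=\{s\in S\mid\varphi(s)\ge t-4\}
\]
is an interval by concavity, and is non-empty by (\ref{eq:label}). Let $[p,q]$ be the smallest interval with endpoints in $\Sigma$ that contains $I$. Let $q'$ be the least element of $\Sigma$ with $q'\ge q+1$, or $\max S$ if there is none. Consecutive points of $\Sigma$ are at most $1$ apart, so every point of $[p,q']$ is within $3$ of $I$. By (\ref{eq:label}),
\begin{equation}
\label{eq:floor}
\nu(x)>t-7-3B\quad\text{for every generator $x$ of $H_{p,q'}$.}
\end{equation}
Consider the monotone continuation maps
\[
CF^*(H_{p,q})\xrightarrow{\ \kappa_1\ }CF^*(H_{p,q'})\xrightarrow{\ \kappa_2\ }CF^*(H).
\]
We will lift $z$ to the first complex and find a primitive in the second.

Call a generator \emph{high} if $\nu\ge t-\frac12$. We claim that $H_{p,q}=H$ near every high generator of either Hamiltonian. By (\ref{eq:label}), the label $s$ of such a generator satisfies $\varphi(s)>t-4$. Hence $I$, and so also $[p,q]$, contains a neighborhood of $s$ in $S$. If $s$ is an integer, then $p<s<q$ and the claim holds. Otherwise the generator lies near the zero section and $s$ is $p$ or $\min S$. Either possibility forces $p=\min S$, so $h_{p,q}=h$ near $0$, and the claim holds again.

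Thus $H_{p,q}$ and $H$ have the same high generators, and all three Hamiltonians agree near them. By (F2), the map $\kappa_2\kappa_1$ is triangular with diagonal entries $\pm1$ on the span of the high generators of each degree. It is therefore bijective on this span and preserves action there. In particular, $z=\kappa_2\kappa_1y$ for a homogeneous $y$ with $\nu(y)=t$. The cochain $\dd y$ is a combination of high generators and maps to $\dd z=0$, so $\dd y=0$.

Since $\eps(y)=\eps(z)=0$, the class of $y$ lies in $N_q$. If $q'\ge q+1$, then $\kappa_1y$ is exact by Lemma \ref{lem:ritter}. Otherwise $q'=\max S$, so $\kappa_2$ is a quasi-isomorphism, and $\kappa_1y$ is exact because $z$ is. Write $\kappa_1y=\dd w$ with $w$ homogeneous. Then $z=\dd\kappa_2w$, and (\ref{eq:floor}) gives
\[
\cA(\kappa_2w)\ \ge\ \cA(w)\ >\ t-7-3B+\tfrac12(|z|-1)\ >\ \cA(z)-8-3B.
\]

\medskip
\noindent\textit{Part (c) for concave $h$.}
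Let $F^a$ be the span of the generators of action at least $a$. In each degree, (c) says that $\im\dd\cap F^a\subset\dd F^{a-C}$ for all $a$. Taking annihilators gives
\[
(\dd^*)^{-1}\big((F^{a-C})^\perp\big)\subset\ker\dd^*+(F^a)^\perp .
\]
In the dual complex, $(F^a)^\perp$ is spanned by the generators of action greater than $-a$. So every coboundary there of action greater than $C-a$ has a primitive of action greater than $-a$. Hence (c) passes to the dual complex, and by (F4) the concave case follows from the convex case for $-h$. \qed

\section{The computation over \texorpdfstring{$\CC P^1$}{CP1}}
\label{sec:computation}

Return to the family of Subsection \ref{sec:def}. We will see that only the non-decreasing sequence $b_i=h_i(1)$ matters. Define
\[
\cR=\big\{(g_i)\in\Lambda^{\ZZ}\ \big|\ (\val g_i+b_i)\text{ is tempered}\big\},
\qquad D:\cR\to\cR,\quad (Dg)_i=g_i-g_{i-1}.
\]
If $R_1=0$, we require $g_i=0$ for $i<0$.

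\begin{lemma}
\label{lem:reduction}
$\widehat{SH^*}(W;\Lambda)\cong\ker D\oplus\coker D$.
\end{lemma}

\begin{proof}
Define the action of a cohomology class to be the supremum of the actions of its representatives. Let $Y$ be the space of sequences of classes $\xi_i\in HF^*(H_i;\Lambda)$ with $(\cA(\xi_i))$ tempered. The natural map $H^*(X)\to Y$ is surjective, by choosing nearly optimal representatives. It is injective by Proposition \ref{prop:bounds}(c). The long exact sequence of the cone now identifies $\widehat{SH^*}(W;\Lambda)$ with the sum of the kernel and cokernel of $\mathrm{id}-c$ on $Y$.

By parts (a) and (b) of the proposition, for $\lambda\in\Lambda$ and $\xi\in HF^*(H_i;\Lambda)$ we have
\[
\cA(\lambda e)\ge\val\lambda+b_i-C,\qquad \val\eps(\xi)+b_i\ge\cA(\xi)-C.
\]
So the splittings of Lemma \ref{lem:ritter} give a $c$-invariant splitting $Y=\cR e\oplus Y'$, where $Y'$ consists of the sequences with $\xi_i\in N_{\tau_i}\otimes\Lambda$. On the first summand $\mathrm{id}-c$ is $D$.

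On $Y'$, the map $\mathrm{id}-c$ has the inverse $\sum_{n\ge0}c^n$. Indeed, by Lemma \ref{lem:ritter}, the $i$-th entry of $\sum_nc^n\xi$ involves only those $\xi_j$ with $j\le i$ and $\tau_j>\tau_i-1$. There are finitely many such $j$, and the least of them tends to $+\infty$ with $i$. Since $c$ does not lower action, the sum lies in $Y'$.
\end{proof}

We now prove the main theorem under condition (iii), and at the same time find the answer under (iii$'$).

\mainthm*

\begin{proof}
Let $b_\pm=\lim_{i\to\pm\infty}b_i$, and fix $f\in\cR$. The equations $g_i-g_{i-1}=f_i$ have a solution in $\Lambda^\ZZ$, unique up to adding a constant. To lie in $\cR$, a solution must satisfy one condition at each end.

\smallskip
\noindent\textit{At $+\infty$}, we need $\val g_i+b_i\to\infty$.
\begin{itemize}
\item If $b_+=\infty$, every solution satisfies this. For $i>n$ we have
\[
\val g_i+b_i\ \ge\ \min\Big(\val g_n+b_i,\ \inf_{j>n}(\val f_j+b_j)\Big),
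\]
and we let first $i$ and then $n$ tend to infinity.
\item If $b_+<\infty$, then $f_j\to0$ as $j\to+\infty$, and the condition says that $g_i\to0$. Exactly one solution satisfies it, namely $g_i=-\sum_{j>i}f_j$.
\end{itemize}

\noindent\textit{At $-\infty$}, we need $\val g_i+b_i$ to be bounded below.
\begin{itemize}
\item If $b_->-\infty$, every solution satisfies this, by the ultrametric inequality.
\item If $b_-=-\infty$, then $f_j\to0$ as $j\to-\infty$, and the condition forces $g_i\to0$. The only candidate is $g_i=\sum_{j\le i}f_j$. It satisfies the condition because $b_i\ge b_j$ for $j\le i$. When $R_1=0$ the same formula gives the only solution vanishing for $i<0$, so we count this case as $b_-=-\infty$.
\end{itemize}

By (ii), $b_+$ is finite exactly when $\pi R_2^2\ge1$. By (iii), $b_-$ is finite exactly when $\pi R_1^2>1$. If $\pi R_2^2<1$, both limits are infinite; if $\pi R_1^2>1$, both are finite. In either case one end selects a unique solution and the other imposes nothing. So $D$ is bijective, and $\widehat{SH^*}(W;\Lambda)=0$ by Lemma \ref{lem:reduction}.

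If $\pi R_1^2\le1\le\pi R_2^2$, each end selects a unique solution, and the two agree exactly when $\sum_{j\in\ZZ}f_j=0$. So $D$ is injective, and its image is the kernel of the summation map $\cR\to\Lambda$, which is onto. Hence $\widehat{SH^*}(W;\Lambda)\cong\Lambda$.

Under (iii$'$), the only change is that $b_-$ is also finite when $\pi R_1^2=1$. Both limits are then finite, and the group is zero.
\end{proof}

\begin{remark}
The last case can be traced to the completed symplectic homology of the critical disc bundle, which is computed by the part of the cone with $i<0$. Under (iii$'$), the constant sequence $g_i=1$ has action bounded below and defines a non-zero class there. This is what duality with completed symplectic cohomology predicts. That group is recorded as zero in \cite[Section 4.2]{ven}, which accounts for the discrepancy at $R_1=1/\sqrt\pi$.
\end{remark}

\section{Other line bundles and mirror symmetry}
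\label{sec:other}

Let $E_{m,k}$ be the total space of $\cO(-k)\to\CC P^m$, with $1\le k\le m$. Normalize the symplectic form so that a line in the zero section has area one and $\mu=\pi r^2$ generates the rotation of period one. Then $c_1(TE_{m,k})=\sigma[\Omega]$, where $\sigma=1+m-k$.

\begin{thm}
\label{thm:other}
Let $W\subset E_{m,k}$ be the region between radii $R_1\le R_2$. Under (iii), the vector space $\widehat{SH^*}(W;\Lambda)$ is isomorphic to $SH^*(E_{m,k};\Lambda)$ if $R_1\le1/\sqrt{\pi\sigma}\le R_2$, and is zero otherwise. Under (iii$'$), the first inequality becomes strict.
\end{thm}

\begin{proof}
Two changes are needed. First, $T$ now has degree $2\sigma$, so we put $\nu=\cA-|\cdot|/2\sigma$ and read degrees modulo $2\sigma$ in place of parity. Orbits still have action $h(u)-uh'(u)$ and mean index $2h'(u)$. Lemma \ref{lem:tangent} therefore holds with the tangent line evaluated at $1/\sigma$ in place of $1$, and with error less than $m+2$.

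Second, $V_s^*$ has rank $m+1$, and (R1) still holds \cite{ritter}. The Fitting decomposition of the resulting endomorphism splits $V_s^*$ into a summand that continuation identifies with $SH^*(E_{m,k})$ and a summand $N_s$ that dies once the slope has grown by $m+1$. Replace $e$ by a homogeneous basis of the first summand and $\eps$ by the corresponding coordinates, and choose $q'$ using $q+m+1$ in place of $q+1$.

The proof of Proposition \ref{prop:bounds} then applies with $h(1/\sigma)$ in place of $h(1)$ and with constants that also depend on $m$ and $k$. Section \ref{sec:computation} applies with $b_i=h_i(1/\sigma)$ and one copy of $\cR$ for each basis element.
\end{proof}

For $\KK=\CC$, the ring $SH^*(E_{m,k};\Lambda)$ is the Jacobian ring of the mirror superpotential \cite{ritter2}. Theorem \ref{thm:other} thus recovers, as an isomorphism of vector spaces, the mirror symmetry prediction \cite[Conjecture 1]{ven}, which Venkatesh proved in \cite{ven2}.

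\begin{thebibliography}{99}

\bibitem{as} M. Abouzaid and P. Seidel, \emph{An open string analogue of Viterbo functoriality}, Geom. Topol. 14 (2010).

\bibitem{ak} P. Albers and J. Kang, \emph{Vanishing of Rabinowitz Floer homology on negative line bundles}, Math. Z. 285 (2017); arXiv:1508.02525.

\bibitem{ak2} P. Albers and J. Kang, \emph{Rabinowitz Floer homology of negative line bundles and Floer Gysin sequence}, Adv. Math. 431 (2023); arXiv:2207.07179.

\bibitem{bsv} M. S. Borman, N. Sheridan and U. Varolgunes, \emph{Quantum cohomology as a deformation of symplectic cohomology}, J. Fixed Point Theory Appl. 24 (2022); arXiv:2108.08391.

\bibitem{cfo} K. Cieliebak, U. Frauenfelder and A. Oancea, \emph{Rabinowitz Floer homology and symplectic homology}, Ann. Sci. \'Ec. Norm. Sup\'er. 43 (2010).

\bibitem{co} K. Cieliebak and A. Oancea, \emph{Symplectic homology and the Eilenberg--Steenrod axioms}, Algebr. Geom. Topol. 18 (2018).

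\bibitem{dg} A. Dickstein and Y. Ganor, \emph{Relative symplectic cohomology in complex projective spaces}, arXiv:2606.17370.

\bibitem{ep} M. Entov and L. Polterovich, \emph{Rigid subsets of symplectic manifolds}, Compos. Math. 145 (2009).

\bibitem{gg} V. L. Ginzburg and B. Z. G\"urel, \emph{Action and index spectra and periodic orbits in Hamiltonian dynamics}, Geom. Topol. 13 (2009); arXiv:0810.5170.

\bibitem{gv} Y. Groman and U. Varolgunes, \emph{Locality of relative symplectic cohomology for complete embeddings}, Compos. Math. 159 (2023).

\bibitem{jk} H. Jo and J. Kang, \emph{Biran decomposition and relative symplectic cohomology}, arXiv:2610.01334.

\bibitem{ritter} A. F. Ritter, \emph{Floer theory for negative line bundles via Gromov--Witten invariants}, Adv. Math. 262 (2014). Numbering follows arXiv:1106.3975.

\bibitem{ritter2} A. F. Ritter, \emph{Circle actions, quantum cohomology, and the Fukaya category of Fano toric varieties}, Geom. Topol. 20 (2016); arXiv:1406.7174.

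\bibitem{sz} D. Salamon and E. Zehnder, \emph{Morse theory for periodic solutions of Hamiltonian systems and the Maslov index}, Comm. Pure Appl. Math. 45 (1992).

\bibitem{usher} M. Usher, \emph{Boundary depth in Floer theory and its applications to Hamiltonian dynamics and coisotropic submanifolds}, Israel J. Math. 184 (2011); arXiv:0903.0903.

\bibitem{ven} S. Venkatesh, \emph{Rabinowitz Floer homology and mirror symmetry}, J. Topol. 11 (2018). Statements and numbering refer to arXiv:1705.00032.

\bibitem{ven2} S. Venkatesh, \emph{The quantitative nature of reduced Floer theory}, Adv. Math. 383 (2021). Numbering follows arXiv:2003.07995.

\bibitem{viterbo} C. Viterbo, \emph{Functors and computations in Floer homology with applications, I}, Geom. Funct. Anal. 9 (1999).

\end{thebibliography}

\end{document}
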